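\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{\bf Regularization by Noise and Pathwise Taylor Expansions\\
for Viscosity Solutions of Stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Brownian noise removes the shocks of the equation
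$du=f\,dt+g(x,u,Du)\circ dB$ as soon as one linear combination of the components
of $g$ is uniformly convex in the gradient. The dimensions of the space and of
the noise are arbitrary, and the other Hamiltonians may be nonconvex. The drift
$f$ is only required to grow sublinearly in $D^2u$. Outside a set of times of
Hausdorff dimension less than one, every Lipschitz viscosity solution is
$C^{1,\alpha}$ in space and has at every point a forward and backward pathwise
Taylor expansion, with path derivative $g(x,u,Du)$. Regularization of this kind
was known for a single convex Hamiltonian $H(Du)$, either quadratic or in one
space dimension. For a single smooth uniformly convex Hamiltonian and no drift,
we obtain $C^{1,1}$ regularity and the second order expansion in every dimension.
\end{abstract}

\noindent{\bf Keywords.} Pathwise Taylor expansion, stochastic viscosity
solution, regularization by noise, nonconvex Hamilton--Jacobi equation, path
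derivative.

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 60H15, 60H50, 35D40,
35F21, 35B65.

\section{Introduction}

This paper concerns the regularity of viscosity solutions of the stochastic
partial differential equation (SPDE)
\begin{equation}\label{SPDE}
du=f(t,x,\omega,u,Du,D^2u)\,dt+g(x,u,Du)\circ dB_t,
\end{equation}
where $x\in\R^n$, $B$ is a $d$-dimensional Brownian motion, and $\circ$ denotes
Stratonovich integration. Buckdahn, Ma and Zhang \cite{BMZ} rewrote such an
equation as the system $\partial_tu=f$, $\partial_\omega u=g$ for the path
derivatives of $u$, and showed that smooth solutions have pathwise Taylor
expansions. To first order these read
\begin{equation}\label{Taylor}
\begin{split}
u(t+\delta,x+h)={}&u(t,x)+Du(t,x)\cdot h
+g\big(x,u(t,x),Du(t,x)\big)\cdot(B_{t+\delta}-B_t)\\
&+O\big((|\delta|+|h|^2)^{\frac{1+\alpha}2}\big),
\end{split}
\end{equation}
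where $\delta$ may have either sign. In the theory of stochastic viscosity
solutions \cite{LS1,LS2,BKMZ,Sou} it is the test functions that satisfy such
expansions. The solutions are typically only Lipschitz continuous. When the
equation is degenerate and the signal is smooth, their gradients develop jumps,
or shocks, which may last forever. We ask whether, for a Brownian signal, the
viscosity solution itself satisfies \eqref{Taylor}. This requires the noise to
remove all shocks.

Two earlier results show that it can do so. Gassiat and Gess \cite{GG} treated
$d=1$ and $g=\frac12|Du|^2$. For drifts that propagate semiconcavity they bounded
$D^2u$ by means of two reflected equations. Lions and Souganidis \cite{LS3}
treated $d=1$, $f=0$ and a uniformly convex $g=H(Du)$. They obtained $C^{1,1}$
regularity outside a set of times of dimension $1/2$ if $n=1$ or $H$ is quadratic,
and Lipschitz regularity in the other cases. They also showed that the sharp
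one-sided estimates behind the $C^{1,1}$ bound fail in those other cases. For
several signals, Gassiat, Gess, Lions and Souganidis \cite{GGLS2} proved long time
convergence to constants. We know of no result on the continuity of $Du$ for
general multidimensional noise, or for nonconvex Hamiltonians with $n\ge2$.

The method of \cite{GG,LS3} meets an obstacle already for
\begin{equation}\label{model}
du=\tfrac12u_{x_1}^2\circ dB^1_t+\tfrac12u_{x_2}^2\circ dB^2_t .
\end{equation}
To create a one-sided bound on $D^2u$ in that way, one needs a time after which
$B$ stays for a while in the cone of directions that give a convex Hamiltonian.
Here the cone is a quadrant. Planar Brownian motion has such times only for cones
of opening larger than $\pi/2$ \cite{Bur,Shi}.

Our main result, Theorem \ref{thm-main}, does not need such times. It can be
summarized as follows. {\it Suppose that some combination $\sum_ie_ig_i$ is
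uniformly convex in the gradient, and that $f$ grows sublinearly in $D^2u$. Then,
for every $t$ outside a random set of Hausdorff dimension less than one, every
Lipschitz viscosity solution of \eqref{SPDE} is $C^{1,\alpha}$ in $x$ and
satisfies \eqref{Taylor} at every $x$.}

We point out three features. First, apart from smoothness and the one convex
direction, $g$ has no structure. The result covers \eqref{model}, and also
$g_i=\xi_i(x,u)\sqrt{1+|Du|^2}$ with $\sum_i\xi_i^2>0$, which describes a graph
moving with a spatially correlated random normal velocity. Second, the drift need
not be continuous, convex or adapted. Third, the exceptional times are determined
by the Brownian path and by structural constants, and not by the particular
solution.

The proof is an improvement of flatness in the style of De Giorgi and Caffarelli
\cite{Caf}, with the scales supplied by the Brownian path. We show that the local
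oscillation of $Du$ is halved whenever the path stays close to a certain zigzag in
the convex direction. The first two legs of the zigzag perform an approximate
Lasry--Lions regularization \cite{LL}. The third leg turns the resulting uniform
approximation into an approximation of the gradient. The estimates depend only on
the uniform distance between the path and the zigzag, so the infinite variation
in the nonconvex directions does no harm. Looking backward from a typical time,
one sees the zigzag at a positive proportion of all scales. The idea of waiting
until the Brownian path follows a useful deterministic one appears, for large
times, in \cite{GGLS2}.

For general $g$ we obtain the expansion to first order only, and the exponent
$\alpha$ is not explicit. Drifts with linear growth in $D^2u$, some of which are
allowed in \cite{GG}, are not covered.

The paper is organized as follows. Section 2 contains the notation and the
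definitions. In Section 3 we treat spatially homogeneous equations, and in Section
4 we prove the main theorem by freezing the coefficients. In Section 5 we remove
the Lipschitz hypothesis for a class of homogeneous equations. In Section 6 we
prove the second order expansion for scalar noise, in all dimensions. Section 7
discusses the sharpness of the hypotheses.

\section{Preliminaries}

We write $\varphi_{s,t}:=\varphi_t-\varphi_s$, and $O_h(x)$ for the open ball of
radius $h$ about $x$. Matrices and multilinear forms carry the operator norm, and
$\|\cdot\|$ is the essential supremum norm. Inequalities for $D^2\phi$ are meant
in the sense of distributions.

For a Lipschitz function $\phi$ on $\R^n$, let $[\phi]_h$ be the supremum over $x$
of the diameter of the essential range of $D\phi$ on $O_h(x)$. This is a
seminorm, nondecreasing in $h$, and it is bounded by both $2\|D\phi\|$ and
$2h\|D^2\phi\|$. Let $\phi^h$ be the convolution of $\phi$ with a standard even
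mollifier supported in $O_h(0)$. On $O_h(x)$, $\phi$ differs from an affine
function by a function with Lipschitz constant $[\phi]_h$. Hence
\begin{equation}\label{moll}
\begin{gathered}
\|\phi^h-\phi\|\le h[\phi]_h,\qquad \|D\phi^h-D\phi\|\le[\phi]_h,\qquad
\|D^2\phi^h\|\le \frac Ch[\phi]_h,\\
\|D\phi\|\le[\phi]_h+\frac Ch\|\phi\|.
\end{gathered}
\end{equation}
Mollification preserves Lipschitz bounds, bounds on $[\phi]_{h'}$, and one-sided
bounds on $D^2\phi$.

\subsection{Viscosity solutions}

The following conditions are in force in Section 4.

\begin{assum}\label{assum}
(i) $g\in C^\infty(\R^n\times\R\times\R^n;\R^d)$. For every $(x,y)$ and every $L$
there is a unit vector $e\in\R^d$ such that $D_z^2(e\cdot g)(x,y,z)$ is positive
definite for all $|z|\le L$.

(ii) There is $\vartheta\in[0,1)$ with the following property. For all $\omega$,
$L$ and $T$ there is $\Lambda<\infty$ such that
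$|f(t,x,\omega,y,z,W)|\le\Lambda(1+|W|)^\vartheta$ whenever $t\le T$ and
$|x|,|y|,|z|\le L$.
\end{assum}

Let $\Omega_0$ be the event, of probability one, on which the Stratonovich lift of
$B$ is locally an $a$-H\"older geometric rough path for every
$a\in(\frac13,\frac12)$. We fix $\omega\in\Omega_0$. For $c\in\R$, the equation
$d\Phi=c\,dt+g(x,\Phi,D\Phi)\circ dB$ has the characteristic system
\begin{equation}\label{char}
dX=-D_zg\circ dB,\qquad dY=c\,dt+(g-Z\cdot D_zg)\circ dB,\qquad
dZ=(D_xg+Z\,\partial_yg)\circ dB,
\end{equation}
with the coefficients evaluated at $(X,Y,Z)$. Let $\phi$ be smooth on an open set
$U_0$, and start \eqref{char} at time $s$ from $(\xi,\phi(\xi),D\phi(\xi))$,
$\xi\in U_0$. Suppose that the solution exists on $[s,t]$ and that each $X_r$ is a
diffeomorphism of $U_0$ onto a set containing a fixed open set $U$. Then
$\Phi(r,X_r(\xi)):=Y_r(\xi)$ defines a classical solution on $[s,t]\times U$, and
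$D\Phi(r,X_r(\xi))=Z_r(\xi)$; see \cite{Kun,BKMZ}. We call $\Phi$ a {\it test
function with drift $c$}.

\begin{defn}\label{def-visc}
Let $\cO\subset\R^n$ be open. A continuous function $u$ on $[0,T]\times\cO$ is a
viscosity solution of \eqref{SPDE} if the following holds. Let $\Phi$ be a test
function with drift $c$ on $[s,t]\times U\subset[0,T]\times\cO$, with $s<t$.
Suppose that $u\le\Phi$ (resp.\ $u\ge\Phi$) on this set, and that
$u(t,x)=\Phi(t,x)$ for some $x\in U$. Then
\[
c\le f(t,x,\omega,\Phi,D\Phi,D^2\Phi)\qquad
\big(\text{resp. } c\ge f(t,x,\omega,\Phi,D\Phi,D^2\Phi)\big)
\quad\text{at }(t,x).
\]
\end{defn}

This is the definition of \cite{LS1,See,BKMZ}, restricted to test functions with
constant drift. We will not use any comparison or uniqueness theorem for the
general equation \eqref{SPDE}.

\subsection{Spatially homogeneous equations}

Fix $L,M\ge1$ and $\kappa\in(0,1]$. For a unit vector $e\in\R^d$, let $\cH(e)$ be
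the set of $H\in C_b^\infty(\R^n;\R^d)$ whose derivatives of orders $0$ to $4$ are
bounded by $M$ and which satisfy
\[
D^2(e\cdot H)(p)\ge\kappa I\qquad\text{for }|p|\le L .
\]
For a continuous path $w$ in $\R^d$, let $S_{s,t}=S^{H,w}_{s,t}$ be the solution
operator of
\begin{equation}\label{hom}
dv=H(Dv)\cdot dw
\end{equation}
on Lipschitz functions. For smooth $w$ it gives the usual viscosity solution. We
recall three facts from the theory of Lions and Souganidis
\cite{LS1,LS2,LSS,Sou}. None of them uses convexity.

\begin{itemize}
\item[(S1)] $S_{r,t}S_{s,r}=S_{s,t}$. Each $S_{s,t}$ preserves order and commutes
with translations and with the addition of constants. It is therefore a
contraction for $\|\cdot\|$ and preserves Lipschitz bounds. On $L$-Lipschitz
functions it depends only on the values of $H$ on $\{|p|\le L\}$.

\item[(S2)] For $L$-Lipschitz $\phi$,
$\|S^{H,w}_{s,t}\phi-S^{H,w'}_{s,t}\phi\|\le
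C\sup_{s\le r\le t}|w_{s,r}-w'_{s,r}|$, where $C=C(n,d,L,M)$.

\item[(S3)] Let $\|D^2\psi\|\le1/\rho$ and
$M\sup_{s\le r\le t}|w_{s,r}|\le\rho/2$, and put $K:=w_{s,t}\cdot H$. Then
$\xi\mapsto\xi-DK(D\psi(\xi))$ is a bi-Lipschitz bijection of $\R^n$. The formula
\begin{equation}\label{classical}
\psi_t\big(\xi-DK(p)\big):=\psi(\xi)+K(p)-p\cdot DK(p),\qquad p=D\psi(\xi),
\end{equation}
defines a function with $D\psi_t(\xi-DK(p))=p$ and $\|D^2\psi_t\|\le2/\rho$. Any
inequality between $\psi$ and a Lipschitz function $\phi$ passes to $\psi_t$ and
$S_{s,t}\phi$. In particular, $\psi_t=S_{s,t}\psi$ if $\psi$ is Lipschitz.
\end{itemize}

We also use the viscous approximation. Let $w$ be smooth, and let $\phi$ be
$L$-Lipschitz with bounded derivatives of all positive orders. Then the equation
\begin{equation}\label{viscous}
\partial_tv=\dot w\cdot H(Dv)+\nu\Delta v,\qquad v(s,\cdot)=\phi,
\end{equation}
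has a smooth solution with $|Dv|\le L$. Its derivatives of all positive orders are
bounded on bounded time intervals, and it converges uniformly to $S_{s,\cdot}\phi$
as $\nu\downarrow0$.

\section{Regularity of the Gradient (Homogeneous Case)}

In this section $c$ and $C$ denote positive constants that depend only on
$n,d,L,M$ and $\kappa$. The following estimate is uniform over Hamiltonians and
initial data, which will allow us to freeze coefficients later.

\begin{thm}\label{thm-hom}
Let $e^1,\dots,e^J$ be unit vectors and $\eta\in(0,1)$. There are an integer
$m\ge4$, a number $\chi\in(0,\eta/8]$ and a random set $\cS\subset(0,\infty)$,
with $\dim_H\cS\le1-\chi/2$ almost surely, such that the following holds. Put
$r_k:=m^{-k}$ and $\rho_k:=m\,r_k^{1-\eta}$. For every
$t\in(0,\infty)\setminus\cS$ and all sufficiently large $k$,
\begin{equation}\label{hom-est}
\big[S^{H,B}_{t-\rho_k^2,\,t'}\,\phi\big]_{r_k^{1+\chi}}\le r_k^{\chi}
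\end{equation}
for all $H\in\bigcup_j\cH(e^j)$, all $L$-Lipschitz $\phi$ and all
$t'\in[t-r_k^2,t+r_k^2]$.
\end{thm}

The theorem rests on a deterministic statement, which we prove at the end of the
section. Given $\sigma_1>\sigma_2>\sigma_3>0$, let $\gamma:[0,1]\to\R$ be linear
on each quarter of $[0,1]$, with
\[
\gamma(0)=0,\qquad\gamma(\tfrac14)=\sigma_1,\qquad
\gamma(\tfrac12)=\sigma_1-\sigma_2,\qquad
\gamma(\tfrac34)=\gamma(1)=\sigma_1-\sigma_2+\sigma_3 .
\]

\begin{prop}\label{prop-improve}
There are $\sigma_1,\sigma_2,\sigma_3,\e,\mu\in(0,1)$, depending only on
$n,d,L,M,\kappa$, with the following property. Let $H\in\cH(e)$ and $r>0$, and
suppose that
\begin{equation}\label{zigzag}
|w_{s,s+\theta r^2}-r\gamma(\theta)e|\le\e r\qquad\text{for all }\theta\in[0,1].
\end{equation}
If $\phi$ is $L$-Lipschitz and $[\phi]_{\ell r}\le\ell$ for some $\ell>0$, then
\[
[S_{s,s+\theta r^2}\phi]_{\mu\ell r}\le\ell/2
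\qquad\text{for all }\theta\in[\tfrac34,1].
\]
The ratios $\sigma_2/\sigma_1$, $\sigma_3/\sigma_2$ and $\e/\sigma_3$ can be
taken below any prescribed positive number.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-hom}]
Let $m\ge\max(4,1/\mu)$ be an integer, to be enlarged in Step 1. Given $\tau>0$
and a unit vector $e$, call an integer $j$ with $r_j^2\le\tau$ {\it good for
$(\tau,e)$} if \eqref{zigzag} holds with $w=B$, $r=r_j$ and $s=\tau-r_j^2$. Put
\[
p_*:=\PP\Big(\sup_{\theta\le1}|B_\theta-\gamma(\theta)e|\le\e/2\Big)>0 .
\]
This number depends neither on $e$ nor on $m$.

{\it Step 1. Good scales are frequent.} We claim that, if $m$ is large enough,
then for $r_i^2\le\tau$ and $N\ge1$,
\begin{equation}\label{LD}
\PP\big(\#\{i\le j<i+N:\ j\text{ is good for }(\tau,e)\}<p_*N/4\big)
\le2e^{-p_*N/8}.
\end{equation}
Let $I_j:=[\tau-r_j^2,\tau-r_{j+1}^2]$. Let $A_j$ be the event that the inequality
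in \eqref{zigzag}, at scale $r_j$ and with $\e/2$ in place of $\e$, holds for
$\theta\le1-m^{-2}$. The events $A_j$ are independent and have probability at
least $p_*$. By Chernoff's bound, fewer than $p_*N/2$ of them occur with
probability at most $e^{-p_*N/8}$.

The variables $V_l:=r_l^{-1}\operatorname{diam}B(I_l)$ are independent, and
$\E e^{V_l}\le C_*$ with $C_*$ depending only on $d$. Put
$T_j:=\sum_{l>j}m^{j-l}V_l$. Then $r_jT_j$ bounds the diameter of
$B([\tau-r_{j+1}^2,\tau])$. Since $\gamma$ is constant on $[\frac34,1]$, the index
$j$ is good if $A_j$ occurs and $T_j\le\e/2$. The number $F$ of indices
$j\in[i,i+N)$ with $T_j>\e/2$ satisfies
\[
F\le\frac2\e\sum_{i\le j<i+N}T_j=\sum_lc_lV_l,\qquad
0\le c_l\le\frac2{\e(m-1)},\qquad\sum_lc_l=\frac{2N}{\e(m-1)},
\]
with deterministic $c_l$. For large $m$ we have $c_l\le1$, and Jensen's inequality
gives $\E e^F\le C_*^{\sum c_l}\le e^{p_*N/8}$. Hence
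$\PP(F>p_*N/4)\le e^{-p_*N/8}$, and \eqref{LD} follows.

{\it Step 2. The exceptional set.} Put $\chi:=p_*\eta/(8\log m)$ and
$i_k:=\lfloor(1-\eta)k\rfloor$. Then $k-i_k\ge\eta k$ and $r_{i_k}\le\rho_k$. Call
$\tau\ge r_{i_k}^2$ {\it $k$-bad} if, for some $e\in\{e^1,\dots,e^J\}$, fewer than
$p_*\eta k/4$ of the integers in $[i_k,k)$ are good for $(\tau,e)$. By \eqref{LD},
this has probability at most $2Jr_k^\chi$.

For $t>0$ let $\tau_k(t)$ be the point of $r_k^2\mathbb Z$ in
$[t+r_k^2,t+2r_k^2)$. Let $\cS$ be the set of $t$ such that $\tau_k(t)$ is $k$-bad
for infinitely many $k$. In a bounded interval, the expected number of $k$-bad
grid points is $O(r_k^{\chi-2})$, and each of them accounts for an interval of
values of $t$ of length $r_k^2$. For $b>1-\chi/2$ the series
$\sum_kr_k^{\chi-2}r_k^{2b}$ converges, so $\cS$ almost surely has zero
$b$-dimensional Hausdorff measure.

{\it Step 3. Iteration.} Let $t\notin\cS$ and let $k$ be large, so that
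$\tau:=\tau_k(t)\ge r_{i_k}^2$ is not $k$-bad. Let $H\in\cH(e)$ with
$e\in\{e^1,\dots,e^J\}$, and put $v:=S_{t-\rho_k^2,\cdot}\,\phi$. Let
$j_1<\dots<j_G$ be the good integers in $[i_k,k)$, and put $\ell:=2^Gr_k^\chi$.
Since $G\ge p_*\eta k/4$ and $r_k^\chi=e^{-p_*\eta k/8}$, we have $\ell\ge2L$ for
large $k$. Thus $[v(\tau-r_{j_1}^2)]_{\ell r_{j_1}}\le\ell$.

By Proposition \ref{prop-improve},
$[v(t')]_{\mu\ell r_{j_1}}\le\ell/2$ for all $t'\in[\tau-r_{j_1}^2/4,\tau]$. This
interval contains $\tau-r_{j_2}^2$, and $r_{j_2}\le\mu r_{j_1}$. So we may apply
the proposition at scale $r_{j_2}$ with $\ell/2$, and so on. After $G$ steps we
obtain \eqref{hom-est} for all $t'$ in
\begin{equation}\label{lastquarter}
[\tau-r_{j_G}^2/4,\tau]\supset[\tau-3r_k^2,\tau]\supset[t-r_k^2,t+r_k^2].
\qedhere
\end{equation}
\end{proof}

It remains to prove Proposition \ref{prop-improve}. We need two estimates of
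Bernstein type. In both, $H\in\cH(e)$ and $\lambda>0$, and $\beta$ is a continuous
nondecreasing function on $[s,t]$ with $\beta_s=0$. The point is that $\beta_t$
may be much larger than $\lambda$, and that no bound on the variation of $w$ is
needed.

\begin{lem}\label{lem-curv}
There are $c_0,C_0>0$ such that, for $L$-Lipschitz $\phi$:

{\rm(i)} if $D^2\phi\ge-I/\lambda$ and $|w_{s,r}-\beta_re|\le c_0\lambda$ on
$[s,t]$, then $D^2S_{s,t}\phi\ge-C_0I/(\lambda+\beta_t)$;

{\rm(ii)} if $D^2\phi\le I/\lambda$ and $|w_{s,r}+\beta_re|\le c_0\lambda$ on
$[s,t]$, then $D^2S_{s,t}\phi\le C_0I/(\lambda+\beta_t)$.
\end{lem}

\begin{proof}
Part (ii) follows from (i) on replacing $(\phi,w,H(p))$ by $(-\phi,-w,H(-p))$. By
(S1) and (S2) we may assume in (i) that $\phi$ is mollified and that
$w_{s,r}=\beta_re+\zeta_r$ with $\beta,\zeta$ smooth, $\dot\beta>0$,
$\beta_s=0$, $\zeta_s=0$ and $|\zeta|\le2c_0\lambda$. It suffices to prove the
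bound for the solution $v$ of \eqref{viscous}. Put
\[
p:=Dv,\qquad W:=D^2v,\qquad A:=D^2(\dot w\cdot H)(p),\qquad
\cL:=\partial_r-D(\dot w\cdot H)(p)\cdot D-\nu\Delta .
\]
Differentiating \eqref{viscous} gives $\cL p=0$ and $\cL W=WAW$.

For $|p|\le L$ define $\varpi(p):=2-|p|^2/L^2\in[1,2]$ and
\[
a_r:=\frac\lambda4+\frac\kappa2\beta_r,\qquad
R(r,p):=\frac{a_r}{\varpi(p)}I+D^2(\zeta_r\cdot H)(p),\qquad Q:=R^{-1}.
\]
Since $|\zeta_r|/a_r\le8c_0$, for small $c_0$ the matrix $a_rQ(r,\cdot)$ is within
$Cc_0$ of $\varpi I$ in $C^2(\{|p|\le L\})$. As $\varpi$ is uniformly concave, we
can fix $c_0$ so that $0<Q\le3I/a_r$ and $p\mapsto\xi\cdot Q(r,p)\xi$ is concave
for every $\xi$. Moreover,
\begin{equation}\label{gain}
A-\partial_rR=\dot\beta\Big(D^2(e\cdot H)-\frac\kappa{2\varpi}I\Big)
\ge\frac\kappa2\dot\beta I .
\end{equation}

We claim that $Q(r,Dv)+W>0$. At time $s$ this matrix is at least $3I/\lambda$.
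Suppose that the infimum over $x$ of its least eigenvalue first vanishes at some
later time. We may assume that the infimum is attained: otherwise we translate $v$
along a minimizing sequence and pass to a limit, using the bounds on its
derivatives. Let $\xi$ be a unit null vector at such a point, so that
$W\xi=-Q\xi$ there. The function $\xi\cdot(Q+W)\xi$ is nonnegative up to that time
and vanishes at the point, so $\cL(\xi\cdot(Q+W)\xi)\le0$ there. On the other
hand, $\cL p=0$ and concavity give
$\cL(\xi\cdot Q\xi)\ge\xi\cdot(\partial_rQ)\xi=-Q\xi\cdot(\partial_rR)Q\xi$. By
\eqref{gain},
\[
\cL\big(\xi\cdot(Q+W)\xi\big)\ge Q\xi\cdot(A-\partial_rR)Q\xi>0,
\]
a contradiction. Hence $W\ge-3I/a_t$ at time $t$.
\end{proof}

\begin{lem}\label{lem-grad}
After decreasing $c_0$ and increasing $C_0$, the following holds. Let $\phi,\psi$
be $L$-Lipschitz with $\|D^2\psi\|\le1/\rho$. Suppose that
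$|w_{s,r}-\beta_re|\le c_0\lambda$ on $[s,t]$ and that
$\lambda+\beta_t\le c_0\rho$. Then $\|D^2S_{s,t}\psi\|\le2/\rho$ and
\begin{equation}\label{grad-est}
\|D(S_{s,t}\phi-S_{s,t}\psi)\|^2\le
C_0\,\frac{\|\phi-\psi\|+\lambda\|D(\phi-\psi)\|^2}{\lambda+\beta_t}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from (S3). Put $E:=\|\phi-\psi\|$ and
$\ell:=\|D(\phi-\psi)\|$. As before we may mollify $\phi$ and $\psi$, and assume
that $w_{s,r}=\beta_re+\zeta_r$ with $\beta,\zeta$ smooth, $\dot\beta\ge0$,
$\beta_s=0$, $\zeta_s=0$ and $|\zeta|\le2c_0\lambda$. The constants $C$ below do
not depend on $c_0\le1$.

{\it Step 1. A moving frame.} Fix $x_0$, and put $p_0:=D\psi(x_0)$,
$K_r:=w_{s,r}\cdot H$ and $X_r:=x_0-DK_r(p_0)$. Let $V$ solve \eqref{viscous}, and
set
\[
v(r,x):=V(r,X_r+x)-\psi(x_0)-p_0\cdot(X_r+x-x_0)-K_r(p_0).
\]
Then $v$ solves the equation in \eqref{viscous} with the Hamiltonian
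$G(q):=H(p_0+q)-H(p_0)-DH(p_0)q$. Its gradient $q:=Dv$ satisfies $|p_0+q|\le L$.
For such $q$, with $G_e:=e\cdot G$,
\begin{equation}\label{G}
|q|\le2L,\quad|G|\le\frac M2|q|^2,\quad|DG|\le M|q|,\quad
q\cdot DG_e-G_e\ge\frac\kappa2|q|^2 .
\end{equation}
Initially,
\begin{equation}\label{init}
v(s,x)\le E+\frac{|x|^2}{2\rho},\qquad|Dv(s,x)|\le\ell+\frac{|x|}\rho .
\end{equation}
Also $v(s,x)\le E+2L|x|$. By (S2) with $w'=0$ it follows that, for small $\nu$,
\begin{equation}\label{crude}
v(r,x)\le E+2L|x|+C\rho\qquad\text{for }s\le r\le t .
\end{equation}

{\it Step 2. A maximum principle.} Put
\[
N:=\zeta_r\cdot G,\qquad\xi:=x+DN(q),\qquad a:=\lambda+\frac\kappa4\beta_r,\qquad
b:=\frac2\rho+\frac{32M^2}{\kappa\rho^2}\beta_r .
\]
For small $c_0$ we have $2/\rho\le b\le4/\rho$. Define
\[
\Gamma(r,x,y,q):=a|q|^2+y-N(q)+q\cdot DN(q)-\frac b2|\xi|^2,
\]
and evaluate it at $y=v$, $q=Dv$. With
$\cL:=\partial_r-D(\dot w\cdot G)(q)\cdot D-\nu\Delta$ we have
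\[
\cL x=-D(\dot w\cdot G),\qquad
\cL v=\dot w\cdot G-q\cdot D(\dot w\cdot G),\qquad\cL q=0 .
\]
The terms containing $N$ are chosen so that $\dot\zeta$ cancels in the chain rule.
What remains is
\begin{equation}\label{LGamma}
\begin{split}
\cL\Gamma={}&\dot a|q|^2-\frac{\dot b}2|\xi|^2
+\dot\beta\big(G_e-q\cdot DG_e+b\,\xi\cdot DG_e\big)\\
&-\nu\sum_j\big(\Gamma_{x_jx_j}+2\Gamma_{x_jq}\cdot\partial_jq
+\partial_jq\cdot\Gamma_{qq}\partial_jq\big).
\end{split}
\end{equation}
The first line is nonpositive, by \eqref{G} and the inequality
$bM|\xi||q|\le\frac\kappa4|q|^2+\frac{16M^2}{\kappa\rho^2}|\xi|^2$.

Consider a point where $\Gamma\ge E$. There \eqref{crude} gives
$|\xi|^2/\rho\le C\rho+2L|\xi|$, and so $b|\xi|\le C$. Consequently, for small
$c_0$,
\[
\Gamma_{qq}=2aI+D^2N+q\cdot D^3N-b(D^2N)^2-b\,\xi\cdot D^3N
\ge(2a-Cc_0\lambda)I\ge aI .
\]
Moreover $\Gamma_{x_jx_j}=-b$ and $|\Gamma_{x_jq}|\le bM|\zeta|$. Completing the
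square in \eqref{LGamma}, we find that $\cL\Gamma\le C\nu/\rho$ wherever
$\Gamma\ge E$.

By \eqref{init} and $\lambda\le\rho/4$, we have $\Gamma\le E+2\lambda\ell^2$ at
time $s$. By \eqref{crude}, $\Gamma\to-\infty$ as $|x|\to\infty$, uniformly in
$r$. The maximum principle therefore gives
$\Gamma\le E+2\lambda\ell^2+C\nu(t-s)/\rho$.

{\it Step 3. Conclusion.} By \eqref{G}, for small $c_0$ the last bound implies
\[
\frac{a_t}2|Dv(t,x)|^2\le E+2\lambda\ell^2-v(t,x)+\frac4\rho|x|^2
+\frac{C\nu(t-s)}\rho .
\]
Let $\nu\downarrow0$. The functions converge uniformly and their gradients
converge weakly, so the inequality holds for a.e.\ $x$ with $\nu=0$. By (S3), the
function obtained from $S_{s,t}\psi$ by the change of frame of Step 1 vanishes at
$0$ together with its gradient, and its Hessian is bounded by $2/\rho$. By (S1),
it follows that $v(t,x)\ge-E-|x|^2/\rho$. In the original variables, for a.e.\
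$x$,
\[
\frac{a_t}2\big|DS_{s,t}\phi(x)-DS_{s,t}\psi(X_t)\big|^2
\le2E+2\lambda\ell^2+\frac5\rho|x-X_t|^2 .
\]
As $x_0$ runs through a countable dense set, so does $X_t$. Letting $X_t\to x$
gives \eqref{grad-est}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-improve}]
The scaling $v\mapsto r^{-1}v(s+r^2\cdot,r\,\cdot)$,
$w\mapsto r^{-1}w_{s,s+r^2\cdot}$ preserves $H$ and $L$. So we may take $s=0$ and
$r=1$. We write $S_\theta:=S_{0,\theta}$. The constants $c,C$ do not depend on
$\ell$ or on the parameters, which are chosen in the order
$\sigma_1,\sigma_2,\sigma_3,\lambda,\e,\mu$, each small in terms of the previous
ones. Here $\lambda\in(0,1)$ is auxiliary.

{\it Step 1. The oscillation stays of order $\ell$.} Let $\varphi$ be
$L$-Lipschitz with $[\varphi]_\ell\le\ell$. By \eqref{moll},
$\|\varphi-\varphi^\ell\|\le\ell^2$, $\|D(\varphi-\varphi^\ell)\|\le\ell$ and
$\|D^2\varphi^\ell\|\le1/\rho$, where $\rho$ depends only on $n$. Apply Lemma
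\ref{lem-grad} to $\varphi$ and $\varphi^\ell$, with $\beta=0$ and with $c_0\rho$
in the role of $\lambda$. This is allowed if $\sigma_1+\e\le c_0^2\rho$. It gives
$\|D(S_\theta\varphi-S_\theta\varphi^\ell)\|\le C\ell$ and
$\|D^2S_\theta\varphi^\ell\|\le C$. Hence
\begin{equation}\label{persist}
[S_\theta\varphi]_\ell\le C\ell\qquad\text{for }0\le\theta\le1 .
\end{equation}

{\it Step 2. The first two legs.} Let $\phi_1:=\phi^{\lambda\ell}$. Then
$\|\phi-\phi_1\|\le\lambda\ell^2$, $\|D^2\phi_1\|\le C/\lambda$ and
$[\phi_1]_\ell\le\ell$. If $\e\le c\lambda$, Lemma \ref{lem-curv}(i) gives
$D^2S_{1/4}\phi_1\ge-CI/\sigma_1$. Mollify again, putting
$\phi_2:=(S_{1/4}\phi_1)^{\lambda\ell}$. By \eqref{persist}, \eqref{moll} and
(S1),
\[
-\frac C{\sigma_1}I\le D^2\phi_2\le\frac C\lambda I,\qquad
\|S_{1/4}\phi-\phi_2\|\le C\lambda\ell^2 .
\]
Let $\psi:=S_{1/4,1/2}\,\phi_2$. If $\sigma_2+2\e\le c\sigma_1$, Lemma
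\ref{lem-curv}(i) with $\beta=0$ gives $D^2\psi\ge-CI/\sigma_1$. Lemma
\ref{lem-curv}(ii) gives $D^2\psi\le CI/\sigma_2$. Thus
\[
\|D^2\psi\|\le C/\sigma_2,\qquad\|S_{1/2}\phi-\psi\|\le C\lambda\ell^2 .
\]
By \eqref{persist} and the last inequality in \eqref{moll}, with $h=\ell$, we also
have $\|D(S_{1/2}\phi-\psi)\|\le C\ell/\sigma_2$.

{\it Step 3. The third leg.} Let $\theta\in[\frac34,1]$. Apply Lemma
\ref{lem-grad} on $[\frac12,\theta]$ to $S_{1/2}\phi$ and $\psi$, with
$\rho=c\sigma_2$ and $\beta=\gamma-\gamma(\frac12)$. This is allowed if
$\lambda+\sigma_3\le c\sigma_2$ and $\e\le c\lambda$. Since
$\beta_\theta=\sigma_3$, for small $\lambda$ we obtain
\[
\|D(S_\theta\phi-S_{1/2,\theta}\psi)\|^2
\le\frac{C\lambda\ell^2}{\sigma_2^2\sigma_3}\le\frac{\ell^2}{64},\qquad
\|D^2S_{1/2,\theta}\psi\|\le\frac C{\sigma_2}.
\]
Therefore $[S_\theta\phi]_{\mu\ell}\le\ell/4+C\mu\ell/\sigma_2$, which is at most
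$\ell/2$ for small $\mu$.
\end{proof}

\section{Taylor Expansion for Viscosity Solutions (General Case)}

We now state the main result. We say that a viscosity solution $u$ on
$[0,T]\times\cO$ is {\it of size $L$} if $\cO\subset O_L(0)$, $|u|\le L$, and
$u(t,\cdot)$ is $L$-Lipschitz for every $t$.

\begin{thm}\label{thm-main}
Let Assumption \ref{assum} hold, and let $L\ge1$. There are $\alpha\in(0,1)$ and a
random set $\cS_L\subset(0,\infty)$, depending only on $g$, $\vartheta$ and $L$,
such that almost surely $\dim_H\cS_L\le1-\alpha$ and the following holds. Let $u$
be any viscosity solution of \eqref{SPDE} of size $L$ on $[0,T]\times\cO$, and let
$t\in(0,T)\setminus\cS_L$. Then $u(t,\cdot)\in C^{1,\alpha}_{\rm loc}(\cO)$.
Moreover, for every $\cO'\Subset\cO$ there is $C<\infty$ such that
\begin{equation}\label{main-est}
\begin{split}
\big|u(t+\delta,x+h)-u(t,x)-Du(t,x)\cdot h
-g\big(x,u(t,x),Du(t,x)\big)\cdot B_{t,t+\delta}\big|&\\
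\le C\big(|\delta|+|h|^2\big)^{\frac{1+\alpha}2}&
\end{split}
\end{equation}
for all $x\in\cO'$ and all $(\delta,h)\in\R\times\R^n$ with
$|\delta|+|h|\le1/C$.
\end{thm}

\begin{rem}\label{rem-main}
(i) The theorem is local. Outside the Lebesgue null set
$\bigcup_{L\in\mathbb N}\cS_L$, every solution that is locally Lipschitz in $x$,
locally uniformly in $t$, is $C^1$ in $x$. The Lipschitz bound may depend on
$\omega$.

(ii) Estimate \eqref{main-est} is the expansion of order one of \cite{BMZ}, forward
and backward, with $\partial_\omega u=g(x,u,Du)$. It is a pointwise statement. We
do not assert that $u(\cdot,x)$ is a semimartingale.

(iii) The Lipschitz bound is a hypothesis on the solution. It holds, for example,
if $g=H(z)$, $f=f(t,x,z)$ is Lipschitz and $u(0,\cdot)$ is Lipschitz, as one sees
by comparing $u$ with its translates. See also Section 5.
\end{rem}

We begin with a reduction. A test function that touches a solution of size $L$
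satisfies $|x|,|\Phi|,|D\Phi|\le L$ at the contact point, and Definition
\ref{def-visc} is local. We may therefore multiply $g$ by a cutoff that equals $1$
on $\{|x|,|y|,|z|\le L+1\}$, and assume that $g$ has compact support. By
Assumption \ref{assum}(i) and compactness, there are $M$, $\kappa$ and unit
vectors $e^1,\dots,e^J$ such that
\begin{equation}\label{cover}
g(x,y,\cdot)\in\bigcup_j\cH(e^j)\qquad\text{whenever }|x|,|y|\le L .
\end{equation}

In this section constants may depend on $g,\vartheta,L,T,\Lambda,\cO',\cO$ and
$\omega\in\Omega_0$. The next proposition compares $u$ with the solution of a
frozen equation. Its proof follows that of the theorem.

\begin{prop}\label{prop-freeze}
There are $a\in(\frac13,\frac12)$ and $\varsigma\in(0,1)$, depending only on
$\vartheta$, with the following property. Let $u$ be a viscosity solution of size
$L$, and let $\cO'\Subset\cO$. Then
\begin{equation}\label{time}
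|u(t,x)-u(s,x)|\le C|t-s|^a\qquad\text{for }x\in\cO',\ s,t\in[0,T].
\end{equation}
Further, let $x_0\in\cO'$ and $s_0\in[0,T)$. Put $H:=g(x_0,u(s_0,x_0),\cdot)$, and
let $\phi$ be an $L$-Lipschitz extension of $u(s_0,\cdot)$ to $\R^n$. Then, for
$\rho\le1/C$,
\begin{equation}\label{freeze}
|u(t,x)-S^{H,B}_{s_0,t}\phi(x)|\le C\rho^{1+\varsigma}
\qquad\text{if }|x-x_0|\le\rho,\quad s_0\le t\le\min(s_0+\rho^2,T).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-hom} to the vectors in \eqref{cover}, with
$\eta:=\varsigma/(2+\varsigma)$. Then $(1-\eta)(1+\varsigma)=1+\eta$ and
$\eta<1/3$. Let $\cS_L:=\cS$, and put
\[
\alpha_1:=\frac\chi{1+\chi},\quad\ell_k:=r_k^\chi,\quad h_k:=\ell_kr_k,\quad
E_k:=\ell_kh_k=h_k^{1+\alpha_1},\quad\delta_k:=h_k^{2+\alpha_1}\le r_k^2 .
\]
Since $\chi\le\eta/8$, we have
\begin{equation}\label{scales}
\rho_k^{1+\varsigma}\le CE_k,\qquad\rho_k^{2a}\le C\ell_k .
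\end{equation}

Fix $t\in(0,T)\setminus\cS_L$ and $x\in\cO'$, and let $k$ be large. All estimates
below, and the threshold for $k$, are uniform in $x$. Freeze the coefficients at
$(s_0,x_0)=(t-\rho_k^2,x)$, and let $v:=S^{H,B}_{s_0,\cdot}\phi$. Consider points
$(t',x')$ with $|t'-t|\le\delta_k$ and $|x'-x|\le h_k$. By \eqref{freeze} with
$\rho=2\rho_k$ and by \eqref{scales},
\begin{equation}\label{uv}
|u(t',x')-v(t',x')|\le CE_k .
\end{equation}

Let $s:=t-\delta_k$ and $\psi:=v(s,\cdot)^{h_k}$. By \eqref{hom-est} and
\eqref{moll}, $\|v(s,\cdot)-\psi\|\le E_k$ and $\|D^2\psi\|\le C/r_k$. Since $B$
is H\"older continuous with exponent $1/(2+\alpha_1)$, we have
$|B_{s,t'}|\le Ch_k=o(r_k)$. So (S3) applies to $\psi$. As $h_k^2/r_k=E_k$,
formula \eqref{classical} gives
\[
S_{s,t'}\psi(x')=\psi(x)+p_k\cdot(x'-x)+H(p_k)\cdot B_{s,t'}+O(E_k),
\qquad p_k:=D\psi(x).
\]
By (S1) and \eqref{uv}, the same expansion holds for $u(t',x')$. We subtract its
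value at $(t,x)$. By \eqref{time} and \eqref{scales},
$H(p_k)=g(x,u(t,x),p_k)+O(\ell_k)$. Therefore
\begin{equation}\label{exp-k}
u(t',x')-u(t,x)=p_k\cdot(x'-x)+g(x,u(t,x),p_k)\cdot B_{t,t'}+O(E_k).
\end{equation}

Taking $t'=t$ and comparing the scales $k$ and $k+1$, we get
$|p_{k+1}-p_k|\le C\ell_k$. Hence $p_k$ converges to some $p$, with
$|p_k-p|\le C\ell_k$, and \eqref{exp-k} holds with $p$ in place of $p_k$. Given a
small $(\delta,h)\neq0$, take the largest $k$ with $|h|\le h_k$ and
$|\delta|\le\delta_k$. Then
\[
E_k\le C\big(|h|^{1+\alpha_1}+|\delta|^{\frac{1+\alpha_1}{2+\alpha_1}}\big).
\]
Thus $p=Du(t,x)$, and \eqref{main-est} holds with
$\alpha:=\alpha_1/(2+\alpha_1)$. Since $\alpha\le\chi/2$, we have
$\dim_H\cS_L\le1-\alpha$. Finally, comparing the expansions with $\delta=0$ at two
points $x$ and $x'$, on a ball of radius $|x-x'|$, gives
$|Du(t,x)-Du(t,x')|\le C|x-x'|^\alpha$ for nearby $x,x'\in\cO'$.
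\end{proof}

To prove Proposition \ref{prop-freeze} we first compare $u$ with a paraboloid over
one short time step. Fix $a\in(\frac13,\frac12)$ and put $A:=L+2$.

\begin{lem}\label{lem-step}
There are $C_1\ge1$ and $\tau_0>0$ with the following property. Let
$\tau\le\tau_0$, $\lambda:=C_1\tau^a$ and $U:=O_{A\lambda}(z)\Subset\cO$. Let
$0\le s\le t\le\min(s+\tau,T)$, and put
\[
y_0:=\max_{x\in\overline U}\Big(u(s,x)-\frac{|x-z|^2}\lambda\Big),\qquad
P(x):=y_0+\frac{|x-z|^2}\lambda .
\]
Then $M|B_{s,t}|\le\lambda/4$. Let $|x_*|,|y_*|\le L$, and let $P_t$ be given by
\eqref{classical} with $H=g(x_*,y_*,\cdot)$ and $w=B$. Then on $\overline U$,
\begin{equation}\label{step}
u(t,\cdot)\le P_t+C\tau\lambda^{-\vartheta}
+C\lambda\big(\lambda+|z-x_*|+|u(s,z)-y_*|\big).
\end{equation}
\end{lem}

\begin{proof}
We use two standard estimates for rough differential equations
\cite[Chapters 10 and 11]{FV}. Let $V_i$ be $C_b^\infty$ vector fields, and let
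$w$ be a geometric $a$-H\"older rough path on an interval of length $\tau\le1$.
Then the flow $\Psi$ satisfies
\begin{equation}\label{Euler}
\Big|\Psi_{s,t}(\xi)-\xi-\sum_iV_i(\xi)w^i_{s,t}\Big|\le C\tau^{2a},\qquad
|D\Psi_{s,t}-I|\le C\tau^a,
\end{equation}
where $C$ depends only on $a$, the $V_i$ and a bound for the rough path norm. We
apply this to \eqref{char} with the signal $(B_r,cr)$. Its rough path norm on
$[s,s+\tau]$ is bounded uniformly for $|c|\le\tau^{a-1}$.

Start \eqref{char} from $(\xi,P(\xi)+\tau,DP(\xi))$, $\xi\in\R^n$. Where $|DP|$ is
so large that $g$ vanishes nearby, $X$ and $Z$ are constant in time. Elsewhere
$DP$ is bounded and $D^2P=2I/\lambda$. By \eqref{Euler} we can therefore choose
$C_1$ large and then $\tau_0$ small, independently of $c$, so that for
$s\le r\le t$,
\[
M|B_{s,r}|\le\frac\lambda4,\quad|X_r-\xi|\le\frac\lambda2,\quad
|Z_r-DP|\le1,\quad|D_\xi X_r-I|\le\frac12,\quad|D_\xi Z_r|\le\frac C\lambda .
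\]
We obtain a test function $\Phi$ on $[s,t]\times\R^n$ with $|D\Phi-DP|\le2$ and
$|D^2\Phi|\le C_2/\lambda$, where $C_2$ does not depend on $c$. Now take
$c:=1+\Lambda(1+C_2/\lambda)^\vartheta$. Since $a\vartheta<1-a$, we do have
$c\le\tau^{a-1}$ for small $\tau_0$.

We claim that $u<\Phi$ on $[s,t]\times\overline U$. This holds at time $s$.
Suppose that the maximum of $u-\Phi$ over $\overline U$ reaches $0$ at a first
time. On $\partial U$ the outward radial derivative of $\Phi$ is at least
$2A-2>L$, so the maximum is attained inside $U$. Definition \ref{def-visc} then
gives $c\le\Lambda(1+C_2/\lambda)^\vartheta$, which is false.

It remains to compare $\Phi(t,\cdot)$ with $P_t$. Every point of $\overline U$ has
the form $X_t(\xi)$ with $|\xi-z|\le(A+1)\lambda$. For such $\xi$ we have
$|DP(\xi)|\le C$. Since $0\le y_0-u(s,z)\le L^2\lambda/4$, we also have
\[
|\xi-x_*|+|P(\xi)+\tau-y_*|\le\Delta:=C\lambda+|z-x_*|+|u(s,z)-y_*| .
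\]
By \eqref{Euler}, $X_t(\xi)$ and $Y_t(\xi)$ differ from the point and the value in
\eqref{classical} by at most $C(\tau^{2a}+c\tau+\tau^a\Delta)$. The gradient of
$P_t$ is bounded on $O_{C\lambda}(z)$, which contains both points. Hence
$|\Phi(t,\cdot)-P_t|\le C(\tau^{2a}+c\tau+\tau^a\Delta)$ on $\overline U$, and
\eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-freeze}]
Convexity plays no role here, and $-u$ solves an equation of the same form. So it
suffices to prove the upper bounds, with $s\le t$ in \eqref{time}.

Apply Lemma \ref{lem-step} with $\tau=t-s$, $x_*=z$ and $y_*=u(s,z)$. We have
$P_t(z)\le y_0+C\lambda$ and $\tau\lambda^{-\vartheta}\le C\lambda$. This gives
$u(t,z)-u(s,z)\le C\tau^a$ for small $\tau$, and \eqref{time} follows because $u$
is bounded. The same bound holds on a neighborhood of $\overline{\cO'}$.

For \eqref{freeze} we double the variables, as in \cite{LS2,Sou}, but in discrete
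time. Let $v:=S^{H,B}_{s_0,\cdot}\phi$, and put
\[
\iota:=\frac{1-\vartheta}2,\qquad N:=\lceil\rho^{-\iota}\rceil,\qquad
\tau:=\frac{\rho^2}N,\qquad\lambda:=C_1\tau^a .
\]
The quantities $\lambda$, $\rho^2\lambda^{-\vartheta}$ and $N^2\lambda^2$ are
comparable to powers of $\rho$, with exponents
\begin{equation}\label{exponents}
a(2+\iota),\qquad2-\vartheta a(2+\iota),\qquad2a(2+\iota)-2\iota .
\end{equation}
At $a=\frac12$ these equal $1+\iota/2$, $1+2\iota-\vartheta\iota/2$ and $2-\iota$,
and all exceed $1$. We fix $a<\frac12$ and $\varsigma\in(0,1)$ so that the three
numbers in \eqref{exponents} are at least $1+\varsigma$. In particular,
$N\lambda\to0$ as $\rho\to0$.

Let $t_i:=s_0+i(t-s_0)/N$ and $R_i:=\rho+2A\lambda(N-i)$. Since
$\rho\le\rho^{2a}\le N\lambda$, we have $R_0\le CN\lambda$. So all the balls below
lie in a small neighborhood of $\overline{\cO'}$. We prove by induction that
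\begin{equation}\label{doubling}
u(t_i,x)\le v(t_i,y)+\frac{|x-y|^2}{2\lambda}+\e_i
\qquad\text{for }|x-x_0|\le R_i,\ y\in\R^n,
\end{equation}
where $\e_0:=L^2\lambda/2$ and
$\e_{i+1}:=\e_i+C\tau\lambda^{-\vartheta}+CN\lambda^2$. The case $i=0$ follows
from the Lipschitz bound.

Assume \eqref{doubling}, and let $|x-x_0|\le R_{i+1}$. It suffices to consider a
point $y$ that minimizes $v(t_{i+1},y)+|x-y|^2/(2\lambda)$. Then
$p:=(x-y)/\lambda$ satisfies $|p|\le L$. Put
\[
K:=B_{t_i,t_{i+1}}\cdot H,\qquad z:=x-\frac\lambda2p+DK(p).
\]
Then $x\in U:=O_{A\lambda}(z)$ and $\overline U\subset\overline{O_{R_i}(x_0)}$.
Let $y_0$ and $P$ be as in Lemma \ref{lem-step}, with $s=t_i$. The induction
hypothesis and the inequality $\frac12|x'-y'|^2\le|x'-z|^2+|y'-z|^2$ give
\[
v(t_i,y')\ge Q(y'):=y_0-\e_i-\frac{|y'-z|^2}\lambda
\qquad\text{for all }y'\in\R^n .
\]
The paraboloids $P$ and $Q$ have slope $p$ at $z+\frac\lambda2p$ and at
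$z-\frac\lambda2p$, respectively. The characteristics from these two points end at
$x$ and at $y$. By \eqref{classical},
\[
P_{t_{i+1}}(x)-Q_{t_{i+1}}(y)=\frac\lambda2|p|^2+\e_i
=\frac{|x-y|^2}{2\lambda}+\e_i .
\]
By (S3), $v(t_{i+1},y)\ge Q_{t_{i+1}}(y)$. By \eqref{time},
$|z-x_0|+|u(t_i,z)-u(s_0,x_0)|\le CN\lambda$. So Lemma \ref{lem-step}, with
$(x_*,y_*)=(x_0,u(s_0,x_0))$, gives
$u(t_{i+1},x)\le P_{t_{i+1}}(x)+C\tau\lambda^{-\vartheta}+CN\lambda^2$. This
proves \eqref{doubling} for $i+1$.

Taking $i=N$ and $y=x$, we conclude that
\[
u(t,x)-v(t,x)\le C\big(\lambda+\rho^2\lambda^{-\vartheta}+N^2\lambda^2\big)
\le C\rho^{1+\varsigma}.\qedhere
\]
\end{proof}

\section{Extension to Continuous Initial Data}

For homogeneous equations with a global convexity bound, the noise also produces
the Lipschitz estimate. For $d=1$ this is proved in \cite{LS3}. The solution
operator is defined on Lipschitz data by cutting off $H$, and on bounded uniformly
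continuous data by the contraction property.

\begin{thm}\label{thm-cont}
Let $H\in C^\infty(\R^n;\R^d)$ satisfy $|D^2H(p)|+|p|\,|D^3H(p)|\le M$ and
$D^2(e\cdot H)(p)\ge\kappa I$ for all $p\in\R^n$, where $e$ is a unit vector. For
each $t>0$ there is a random variable $\Xi_t$, with all moments finite and with
law independent of $t$, such that
\[
\|DS^{H,B}_{0,t}u_0\|^2\le\Xi_t\,\frac{\osc u_0}{\sqrt t}
\]
for every bounded uniformly continuous $u_0$. Consequently, almost surely, every
such solution is $C^1$ in $x$ and has an expansion \eqref{Taylor} at every $x$,
for almost every $t>0$.
\end{thm}

\begin{proof}
By a change of frame we may assume that $H(0)=0$ and $DH(0)=0$. By (S1) we may
assume that $u_0$ is Lipschitz, provided that our bound does not involve its
Lipschitz constant. Put $E:=\osc u_0$.

Let $\phi$ be Lipschitz with $\osc\phi\le E$. Repeat Step 2 of Lemma
\ref{lem-grad} with $G=H$ and $b\equiv0$. The last three inequalities in \eqref{G}
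now hold for all $q$, and $\Gamma_{qq}=2aI+D^2N+q\cdot D^3N\ge0$ if
$|\zeta|\le2c_0\lambda$. Here $c_0$ depends only on $M$. So $\Gamma$ is bounded
and $\cL\Gamma\le0$, and $\sup_x\Gamma$ is nonincreasing. Since the solution stays
between $\inf\phi$ and $\sup\phi$, we get
\[
\|DS_{s,s'}\phi\|^2\le C_0\,\frac{E+\lambda\|D\phi\|^2}{\lambda+\beta_{s'}}
\qquad\text{if }|w_{s,r}-\beta_re|\le c_0\lambda\text{ on }[s,s'],
\]
where $C_0$ depends only on $M$ and $\kappa$.

Call an interval $[s,s+\tau]$ {\it favorable} if
$|B_{s,s+\theta\tau}-\theta\sqrt\tau\,e|\le c_0\sqrt\tau/(4C_0)$ for all
$\theta\in[0,1]$. Taking $\lambda=\sqrt\tau/(4C_0)$, we see that over a favorable
interval
\[
\|DS_{s,s+\tau}\phi\|^2\le\tfrac14\|D\phi\|^2+C_0E/\sqrt\tau .
\]
Over any other interval the Lipschitz constant does not increase. The intervals
$[t/(k+1),t/k]$, $k\ge1$, are favorable independently, with a common positive
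probability that does not depend on $t$. Let $G_k$ be the number of favorable
intervals among the first $k$, with $G_0=0$. Iterating, for every $N$,
\[
\|DS_{0,t}u_0\|^2\le4^{-G_N}\|Du_0\|^2
+\frac{C_0E}{\sqrt t}\sum_{k=1}^N(k+1)4^{-G_{k-1}} .
\]
Each $L^q$ norm of $4^{-G_k}$ decays geometrically in $k$. Letting $N\to\infty$
proves the estimate, with $\Xi_t:=C_0\sum_k(k+1)4^{-G_{k-1}}$.

Applying it at rational times and using (S1), we find that the solution is
uniformly Lipschitz on $[t_0,\infty)$ for every $t_0>0$. The last assertion
follows from Theorem \ref{thm-main} and Remark \ref{rem-main}(i), applied to
$B_{t_0,t_0+\cdot}$ for rational $t_0$.
\end{proof}

\section{Second Order Expansion for Scalar Noise}

For a single convex Hamiltonian, a single good scale is enough. The next theorem
gives intermittent $C^{1,1}$ regularity in the case not covered by \cite{LS3},
namely $n\ge2$ and $H$ not quadratic.

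\begin{thm}\label{thm-scalar}
Let $d=1$, let $H\in C^\infty(\R^n)$ satisfy $D^2H>0$, and let $L\ge1$. Almost
surely there is an open set $\mathcal R\subset(0,\infty)$, whose complement has
Hausdorff dimension less than one, with the following property. Let $u_0$ be
$L$-Lipschitz and $u(t,\cdot):=S^{H,B}_{0,t}u_0$. For every $t\in\mathcal R$ we
have $u(t,\cdot)\in C^{1,1}(\R^n)$. Moreover, at every $x$ where $Du(t,\cdot)$ is
differentiable, and hence at a.e.\ $x$,
\begin{equation}\label{second}
\begin{split}
u(t+\delta,x+h)={}&u+Du\cdot h+H(Du)\,b\\
&+\tfrac12\big(h+b\,DH(Du)\big)\cdot D^2u\,\big(h+b\,DH(Du)\big)+o(|h|^2+b^2)
\end{split}
\end{equation}
as $(\delta,h)\to0$. Here $b:=B_{t,t+\delta}$, and the right side is evaluated at
$(t,x)$.
\end{thm}

The terms of \eqref{second} are those found for smooth solutions in
\cite[Section 7]{BMZ}: $\partial_{x\omega}u=D^2u\,DH$ and
$\partial_{\omega\omega}u=DH\cdot D^2u\,DH$.

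\begin{proof}
We use the cancellation property of convex Hamiltonians
\cite[Corollaries 2.4 and 2.8]{GGLS1}. It states that, if a scalar path attains
its minimum and its maximum over $[s_0,s_1]$ at the two endpoints, then
$S_{s_0,s_1}$ equals the solution operator of the linear path with the same
increment.

After a cutoff, $H\in\cH(1)$. Let $\cS$ be given by Theorem \ref{thm-hom}, with
the ratios in Proposition \ref{prop-improve} chosen small. Let $\mathcal R$ be the
union of the open intervals $(s+\frac34r^2,s+r^2)$ over all $s\ge0$ and $r>0$ for
which $B$ satisfies \eqref{zigzag}. By \eqref{lastquarter}, $\mathcal R$ contains
$(0,\infty)\setminus\cS$.

Consider one such interval, and rescale to $s=0$, $r=1$, calling the rescaled path
$w$. Let $s_1$ be a maximum point of $w$ on $[0,\frac14]$, and let $s_0$ be a
minimum point of $w$ on $[0,s_1]$. Then $w_{s_0,s_1}\ge\sigma_1-\e$. For a linear
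path, Lemma \ref{lem-curv} holds with arbitrarily small $\lambda$, and so, by
mollification, for all $L$-Lipschitz data. The cancellation property therefore
gives $D^2u(s_1,\cdot)\ge-CI/\sigma_1$. For $s_1\le\theta\le1$ we have
$|w_{s_1,\theta}|\le\sigma_2+4\e$. So Lemma \ref{lem-curv}(i) with $\beta=0$ gives
$D^2u(\theta,\cdot)\ge-CI/\sigma_1$ for these $\theta$.

In the same way, let $s_3$ be a minimum point of $w$ on $[\frac14,\frac12]$, and
let $s_2$ be a maximum point of $w$ on $[\frac14,s_3]$. Then
$w_{s_2,s_3}\le-\sigma_2+2\e$, and $|w_{s_3,\theta}|\le\sigma_3+4\e$ for
$s_3\le\theta\le1$. Lemma \ref{lem-curv}(ii) gives
$D^2u(\theta,\cdot)\le CI/\sigma_2$ for these $\theta$. Hence $D^2u$ is bounded
uniformly in a neighborhood of any $t\in\mathcal R$.

Now apply (S3) from a time slightly earlier than $t$. For small $\delta$ of either
sign it gives
\[
u\big(t+\delta,\xi-b\,DH(p)\big)=u(t,\xi)+b\big(H(p)-p\cdot DH(p)\big),
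\qquad p=Du(t,\xi).
\]
Choose $\xi$ so that $\xi-b\,DH(p)=x+h$, and put $p_0:=Du(t,x)$ and $k:=\xi-x$.
Then $k=h+b\,DH(p)$ and $|p-p_0|\le C|k|$. Expanding $u(t,\xi)$ about $x$, we get
\[
u(t+\delta,x+h)=u(t,x)+p_0\cdot h+\tfrac12k\cdot D^2u(t,x)k
+b\big(H(p)+(p_0-p)\cdot DH(p)\big)+o(|k|^2).
\]
The last bracket equals $H(p_0)+O(|k|^2)$, and $k=h+b\,DH(p_0)+O(|b||k|)$. This
proves \eqref{second}.
\end{proof}

\section{Sharpness of the Hypotheses}

In this section $f=0$ and $g=H(z)$. We first note that exceptional times do occur,
as is known from \cite{GG}.

\begin{eg}
Let $n=d=1$, $H(p)=p^2/2$ and $u_0(x)=|x|$, and put
$\overline B_t:=\max_{s\le t}B_s$. Applying Hopf's formula on each monotone piece
of a piecewise linear path and passing to the limit, we find
\[
u(t,x)=\tfrac12\overline B_t
+\max_{|p|\le1}\big\{px-\tfrac12(\overline B_t-B_t)p^2\big\}.
\]
This function has a corner whenever $B_t=\overline B_t$, which happens on a set of
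times of dimension $1/2$. At all other times it is $C^{1,1}$ but not $C^2$.
\end{eg}

The convex direction is necessary for a natural class of Hamiltonians.

\begin{eg}
Let $H_i(p)=\frac12p\cdot A_ip$ with symmetric matrices $A_i$. Suppose that $d=1$,
or that $d=2$ and $n\ge3$. If no linear combination of the $A_i$ is positive
definite, then the forms have a common zero $\xi\ne0$. This is elementary for
$d=1$, and it is the theorem of Finsler and Calabi \cite{Cal} for $d=2$. The
function $|\xi\cdot x|$ is then a stationary viscosity solution for every smooth
path, and hence for every path. In these cases, therefore, Assumption
\ref{assum}(i) holds {\it if and only if} all Lipschitz solutions are $C^1$ at
almost every time.
\end{eg}

In that example the shock survives because $H$ is affine on a line. One might hope
that excluding affine segments is enough, as in the theory of genuinely nonlinear
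conservation laws. It is not.

\begin{eg}
Let $n=2$ and $d=1$, identify $\R^2$ with $\mathbb C$, and put
\[
H(p):=|p|^4+18|p|^2+8\operatorname{Re}p^3-27,\qquad
U(re^{i\theta}):=r\cos3\theta .
\]
On every line $H$ is a polynomial of degree four, so it is affine on no segment.
The function $U$ is Lipschitz. Away from the origin it is smooth, and
$DU=2e^{-2i\theta}-e^{4i\theta}$. This curve is a deltoid, and it lies in
$\{H=0\}$. Indeed, on it $|p|^2=5-4\cos6\theta$ and
$\operatorname{Re}p^3=14\cos6\theta-12-\cos12\theta$.

No differentiable function touches $U$ from above or below at the origin.
Otherwise, by homogeneity, a linear function would do so; since $U$ is odd, $U$
would then be linear. Hence $U$ is a stationary viscosity solution for every
smooth path, and so for every path. It is not differentiable at the origin at any
time.
\end{eg}

\end{document}
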